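# Logical Consequence in CL12 preserves every space bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Japaridze proved that the rule of Logical Consequence of the computability logic CL12 preserves amplitude, space and time complexity, provided that the space bound is at least logarithmic. We remove this hypothesis, together with the side conditions on amplitude and time. Below logarithmic space we obtain time $\ell\,2^{O(s)}$, and we show that the exponential dependence on $s$ is necessary.

The main tool is a method for stepping backwards along a deterministic two-way computation with only a constant-factor increase in memory. It also shows that deterministic two-way finite transducers can be composed with polynomially many states. The best previous bound was exponential.

## 1. Previous work and new results

We use the definitions of [1] and write $\Longrightarrow$ for its sequent symbol. An HPM is an interactive Turing machine with work tapes, a write-only buffer in which it assembles moves, and one read-only head on the *run tape*, which lists the moves made so far. The *magnitude* of a move is the length of the constant it contains. The *background* $\ell$ is the largest magnitude of Environment's moves so far.

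An *$(a,s,t)$-solution* is a winning HPM that makes moves of magnitude at most $a(\ell)$ (its *amplitude*), uses space at most $s(\ell)$, and makes each move within $t(\ell)$ steps of Environment's latest move, or of the start if there is none. As is tacit in the proofs of [1], bounds are nondecreasing. Logarithms are binary.

### Previous work

Suppose CL12 proves $E_1,\dots,E_n\Longrightarrow F$, and each $E_i$ has an $(a,s,t)$-solution under some interpretation. Let $\mathfrak c$ be the largest length of a constant in the sequent, or $0$ if there is none. Theorem 11.1 of [1] assumes
$$a(x)\ge\max(x,\mathfrak c),\qquad s(x)\ge\log x,\qquad t(x)\ge\max(x,s(x)).\tag{1}$$
It constructs a solution of $F$ with amplitude $\mathfrak R=a^{\mathfrak b}(\ell)$, space $O(s(\mathfrak R))$ and time $O(t(\mathfrak R)^{\mathfrak d})$. Here $a^{\mathfrak b}$ is an iterate, and $\mathfrak b,\mathfrak d$ depend only on the proof. For $s(x)\ge x$, Theorem 10.3 of [1] obtains time $O(t(\mathfrak R))$.

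To my knowledge these remain the best preservation theorems; see the survey [3]. The arithmetics of [2] are built on them and likewise require at least logarithmic space.

The logarithm arises because an intermediate word is recomputed whenever it is read, so a position in it must be stored. The difficulty is present already in the composition of two functions. At constant space, Chytil and Jákl [5], building on Hopcroft and Ullman [4], proved that two-way finite transducers are closed under composition. The best state bound I know is due to Dartois, Fournier, Jecker and Lhote [6]. It is polynomial when the first transducer is one-way or reversible, and exponential in general. An exponential bound turns space $s$ into $2^{O(s)}$, so it gives no saving at $s=\log\log\ell$.

### New results

Unfold a CL12-proof $\mathbb P$ into a tree. Let $b$ be the largest number, along one branch, of Wait steps that instantiate a quantifier $\sqcup x$ in the antecedent.

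**Theorem 1.** From a CL12-proof $\mathbb P$ of $E_1,\dots,E_n\Longrightarrow F$ and HPMs $N_1,\dots,N_n$ one can effectively construct an HPM $M$ with the following property. Let ${}^*$ be any interpretation, and let $a,s,t$ be **arbitrary** nondecreasing functions such that each $N_i$ is an $(a,s,t)$-solution of $E_i^*$. Put
$$R_0=\max(\ell,\mathfrak c),\qquad R_{j+1}=\max(R_j,a(R_j)),$$
$$R=R_b,\qquad S=s(R)+1,\qquad T=t(R)+\ell+1.$$
Then $M$ solves $F^*$ in amplitude $R$, space $O(S)$ and time
$$O\bigl(\min\{\,T^{\,b+2},\ (\ell+1)\,2^{O(S)}\}\bigr).$$
The implied constants depend only on $\mathbb P,N_1,\dots,N_n$.

Under (1) we have $R\le a^{b+1}(\ell)$, so Theorem 1 contains [1, Theorem 11.1]. It does not replace the sharper time bound of [1, Theorem 10.3] when linear space is available.

Call a function *quasilinear* if it is $\ell(\log\ell)^{O(1)}$. Substitution in Theorem 1 shows that Logical Consequence preserves each of the following triples. None is covered by [1].

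| Amplitude | Space | Time |
|---|---|---|
| linear | constant | linear |
| quasilinear | $O(\log\log\ell)$ | quasilinear |
| $\ell^{1+o(1)}$ | $O((\log\ell)^\alpha)$, for $0<\alpha<1$ | $\ell^{1+o(1)}$ |
| $\ell^{1+o(1)}$ | $o(\log\ell)$ | $\ell^{1+o(1)}$ |

Theorem 8 shows that the factor $2^{O(S)}$ cannot be replaced by $2^{o(S)}$.

The core of the proof is the following theorem. Our transducers are deterministic, have one two-way head on an input $\vdash w\dashv$, and emit at most one letter per step.

**Theorem 2.** Suppose a transducer with $O(k)$ bits of memory halts on $w$ with output $w'$. Then a two-way head on $\vdash w'\dashv$ can be simulated with one two-way head on $\vdash w\dashv$ and $O(k)$ bits of memory, whatever the length of $w$. The simulation is uniform in $k$ and is obtained effectively from the transducer.

**Corollary 3.**

(a) If Turing transducers compute $f$ and $g$, then some Turing transducer computes $g(f(w))$ in space $O(1+\mathrm{space}_f(w)+\mathrm{space}_g(f(w)))$.

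(b) There is an absolute constant $C$ such that a two-way finite transducer with $n_1\ge2$ states, followed by one with $n_2$ states, is equivalent to one with at most $n_1^Cn_2$ states.

The proof borrows three ideas:

- touring a tree of configurations, from Sipser [7] and Lange, McKenzie and Tapp [8];
- following several strands of a computation with one head, from [4, 6];
- the degree-two argument for the mountain climbing problem (see [9]).

The three-part shape in Lemma 5(b) is essentially a "window" in the sense of [10]. What is new is their use to leave an unmarked configuration of a two-way computation and find it again.

## 2. Local procedures

A *scanner* is a transducer whose states are $O(k)$-bit strings and whose transitions are computed by a fixed algorithm in space $O(k)$. It halts when no transition applies. A *local procedure* is an algorithm with one two-way input head and $O(k)$ bits of memory, allocated in advance. It is itself a scanner, with its memory as its state.

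A procedure *holds* the configuration $(p,q)$ of a scanner if its head is on cell $p$ and it has $q$ in memory. It does not store $p$.

The *configuration graph* on $w$ has all configurations as vertices, reachable or not. An undirected edge joins each configuration to its successor. We include a step counter modulo $3$ in the state, so that this graph is simple.

A local procedure can list the neighbours of a held configuration $v$ by inspecting three cells. Give these neighbours a fixed cyclic order, and let $\mathrm{next}_v(u)$ be the one following $u$. The map
$$(u,v)\longmapsto(v,\mathrm{next}_v(u))\tag{2}$$
permutes the directed edges. On a tree it is a single cycle, the Euler tour. The component of a halting configuration $z$ is a tree, consisting of exactly the configurations whose computations end in $z$.

**Lemma 4** ([7, 8]).

(a) A local procedure can decide whether a scanner halts from its initial configuration, and if so in which state.

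(b) Holding a halting configuration $z$, a local procedure can hold in turn exactly the configurations whose computations end in $z$.

*Proof.* For (b), iterate (2). For (a), iterate (2) from the first edge of the computation, if there is one, until a halting configuration appears or that edge recurs. The recurrence can be recognized because the initial configuration is on $\vdash$. ∎

Lemma 4 does not tell us which predecessor of a configuration lies on the actual computation. We could explore the subtree behind a predecessor, but we could not recognize the cell where the exploration began. The next two sections solve this problem.

## 3. Landscapes

A *landscape* is a finite simple graph, whose vertices we call *points*, with an integer height function $h$ such that:

- every point has degree $1$ or $2$;
- adjacent points differ in height by $1$;
- each level contains at most one point that is not regular.

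Here a point is *regular* if it has one higher and one lower neighbour. The other points are *peaks* (two lower neighbours), *valleys* (two higher neighbours) and *endpoints* (degree $1$).

A *ramp* is a component that is a path, with one end its unique lowest point and the other end its unique highest point.

### Three climbers

A *triple* is an ordered triple of points on one level. A *step* is an ordered triple of distinct edges between the same two consecutive levels. Thus a step joins two triples. A triple is *free* if its points are distinct and none is an endpoint.

Every free triple lies on exactly two steps. If its points are all regular, there is one step up and one down. Otherwise exactly one point is a peak or a valley, and its two edges give the two steps.

Let $m$ be a valley and $u\ne m$ a point on the same level. Then $u$ is regular. The *trial* $(m,u)$ is the following walk of three climbers.

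1. Start at $(u,m,m)$. Take the step formed by the upward edge at $u$ and the two edges at $m$, in a fixed order.
2. On reaching a free triple, leave by its other step.
3. On reaching a triple that is not free, stop.

All intermediate triples have degree two and the initial triple is not free. Hence no step is used twice, and the trial stops. It can be *undone* by reversing the last step and applying rules 2 and 3 again. This ends at $(u,m,m)$.

The trial *succeeds* if its last step is upward and brings the first climber to the same point as another climber.

**Lemma 5.**

(a) If the trial $(m,u)$ succeeds, then $m$ and $u$ lie in one component. If that component is a ramp, all points strictly between $m$ and $u$ are higher than $m$.

(b) Every valley on a ramp has a successful trial.

*Proof.* (a) Let $I$ be the set of points visited. The second and third climbers start together, and the first meets one of them, so $I$ is connected. On a ramp it is a subpath.

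Suppose the minimum height on $I$ is less than $h(m)$. A triple of the trial at that height is neither the first nor the last, so it is free. It therefore gives three distinct lowest points of $I$. A lowest point interior to $I$ is a valley, and a level contains at most one valley. So both ends of $I$ are lowest points of $I$.

A triple of the trial at the maximum height contains at least two distinct points, because three distinct edges cannot share a point. Neither is an end of $I$, so both are peaks on the same level. This is a contradiction.

Thus $h\ge h(m)$ on $I$. A point of height $h(m)$ strictly between $m$ and $u$ would be a second valley on that level.

(b) Let $C,C'$ be the two components of $\{h>h(m)\}$ adjacent to the valley $m$. Their highest points are not regular. So each has a unique highest point, and these two points have different heights. Say $C$ has the lower one, $z$.

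Then $C$ contains neither end of the ramp. It therefore consists of the points strictly between $m$ and another point $u$ of height $h(m)$. Let $z'$ be the first point of height $h(z)$ met when entering $C'$ from $m$.

The subpaths $[u,z]$, $[m,z]$ and $[m,z']$ have disjoint interiors. All their interior heights lie strictly between $h(m)$ and $h(z)$. The trial $(m,u)$ sends one climber into each subpath. The triples remain free, and the climbers remain in these subpaths, until the height is $h(m)$ or $h(z)$. A return to $h(m)$ would reuse the first step. So the climbers reach $h(z)$ by an upward step, and the first meets another at $z$. ∎

### Descent

For a valley $m$, let $\pi(m)$ be the first point $u$, in a fixed order of its level, for which the trial succeeds, if there is one. Define a partial map $D$ as follows.

- If $x$ has a lower neighbour, $D(x)$ is the first such neighbour.
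- If $x$ is a valley and $\pi(x)$ exists, $D(x)$ is the lower neighbour of $\pi(x)$.

The map $D$ lowers height by one and preserves components. By Lemma 5 it is defined at every point of a ramp except the bottom.

The *basin* $B(z)$ is the set of points $x$ with $D^j(x)=z$ for some $j\ge0$. Distinct points on one level have disjoint basins.

**Lemma 6.** The basin of every point on a ramp is connected.

*Proof.* By Lemma 5(a), all points on the subpath from $x$ to $D(x)$, except the last, have height at least $h(x)$. Consequently, if $x$ lies in a component $C$ of $\{h>y\}$, then its iterate on level $y$ is adjacent to $C$.

Use downward induction on $h(z)$. We have
$$B(z)=\{z\}\cup\bigcup_{D(x)=z}B(x),$$
and each $B(x)$ is connected. If $x$ is adjacent to $z$, then $B(x)$ is attached to $z$.

Otherwise $x$ is a valley, $u=\pi(x)$ is adjacent to $z$, and $D(u)=z$. The points strictly between $x$ and $u$ form a component of $\{h>h(x)\}$. By the first paragraph they all lie in $B(x)\cup B(u)\subseteq B(z)$. So $B(x)$ is again joined to $z$ inside $B(z)$. ∎

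## 4. Stepping backwards

Let a scanner halt on $w$. Give it a new initial state that is never re-entered and is left without moving. Instead of halting as before, let it walk to $\dashv$ and pass, without moving, through two new states, the second of which is *final*. The added transitions emit nothing.

The computation $c_0,c_1,\dots,c_{\rm end}$ is now a path between two leaves of a tree component $Z$ of the configuration graph.

### The landscape of a scanner

For each edge $vu$ of the configuration graph, create two *flags* $(v,u,+)$ and $(v,u,-)$ located at $v$, and likewise two at $u$. Join flags by edges of two kinds:

- *side edges*, from $(u,v,+)$ to $(v,u,-)$;
- *corner edges*, from $(v,u,-)$ to $(v,\mathrm{next}_v(u),+)$, omitted when $v=c_0$ or the state of $v$ is final.

Each flag has degree $1$ or $2$, and each edge of the configuration graph has exactly two side edges.

The flags of $Z$ form its Euler tour, cut at the two leaves $c_0$ and $c_{\rm end}$. They therefore form two paths $P_0,P_1$, each running from a flag at $c_0$ to a flag at $c_{\rm end}$. A walk in a tree crosses an edge an odd number of times exactly when that edge separates the ends of the walk. Hence:

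> **(†)** An edge $vu$ of $Z$ belongs to the computation if and only if $(v,u,+)$ and $(v,u,-)$ lie on different paths $P_i$.

Relative to its cell $p$, a flag is described by two states, an offset in $\{-1,0,1\}$ and a sign. Number these descriptions injectively by integers $r\in[0,K)$, where $K=2^{O(k)}$. Give the two flags at $c_0$ the numbers $0$ and $1$. Give flags located at final states larger numbers than all others.

Assign each flag the height $pK+r$. Subdivide every edge into a monotone path with one point on each intermediate level. The flags have distinct heights and all new points are regular, so the result is a landscape.

The paths $P_0,P_1$ become ramps, with bottoms at heights $0$ and $1$. Every other flag has height at least $2$, so each of these ramps has exactly one point on level $1$.

A point of height $pK+r$ lies on an edge whose flags are in cells $p-1,p,p+1$. With the head on $p$ and $r$ in memory, it thus has an $O(k)$-bit name. A local procedure can list the points on the current level, compare them, and find their neighbours.

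A local procedure can therefore run a trial, record its outcome, and undo it. Other names stored in memory are left untouched meanwhile. They become valid again when the trial is undone. So a local procedure can apply $D$ to each of three points on one level.

**Lemma 7.** Holding a configuration $v\ne c_0$ of $Z$, and given three distinct flags at $v$, a local procedure can name two of them that lie on the same path $P_i$, and end holding $v$.

*Proof.* Keep the state of $v$ in separate memory. We need to find the pair and then recover the cell of $v$.

Apply $D$ to the two higher flags until they reach the level of the lowest. All these levels belong to the cell of $v$. If two of the resulting points coincide, we are done, since $D$ preserves components.

Otherwise we run the following local procedure $Q$. Its *start states* contain three flag descriptions, with the rest of the memory blank.

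1. Check that the descriptions, read at the current cell, give distinct flags at one configuration. Lower them to a common level as above, and check that the resulting points are distinct.
2. Compute the images of the three points under $D$. If two images coincide, record which two and halt, holding the current three distinct points. Otherwise replace the points by their images and repeat this step.

If a check fails or a required value of $D$ is undefined, $Q$ halts in a failure state.

Two of our flags lie on the same ramp, so their iterates coincide on level $1$ at the latest. Hence $Q$ does not fail. It records a correct pair, which we copy to the separate memory. It halts holding distinct points $z_1,z_2,z_3$ on one level of $P_0\cup P_1$.

To return, apply Lemma 4(b) to the scanner $Q$ and this halting configuration. Stop at the first configuration whose state is a start state. One exists, since we came from one. It describes three flags at some configuration $v'$, and these lie in $B(z_1),B(z_2),B(z_3)$ respectively. In particular $v'\in Z$.

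Suppose $v'\ne v$, and take an edge $e$ of $Z$ that separates them. By Lemma 6, the three basins are disjoint subpaths of $P_0\cup P_1$. Each contains a flag at $v$ and a flag at $v'$, so each contains a subdivided side edge of $e$. But $e$ has only two side edges. Hence $v'=v$, and the head is back on the correct cell. ∎

**Proof of Theorem 2.** We first show how to pass from $c_i$ to $c_{i-1}$. The leaf $c_{\rm end}$ has only one neighbour, so assume that $c_i$ is an interior configuration of the computation.

By (†), the flags $g^\pm=(c_i,c_{i+1},\pm)$ lie on different paths. For any other flag $g$ at $c_i$, Lemma 7 applied to $g^+,g^-,g$ tells us which of $g^\pm$ shares a path with $g$. By (†) again, $c_{i-1}$ is the unique neighbour $u\ne c_{i+1}$ whose two flags $(c_i,u,\pm)$ lie on different paths. So a local procedure finds $c_{i-1}$.

Represent a position in $w'$ by the configuration whose transition emits that letter. Represent the endmarkers by $c_0$ and $c_{\rm end}$. To move the simulated head, step forwards or backwards to the nearest such configuration. ∎

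**Proof of Corollary 3.** For (a), run the first transducer once, without output, to measure its space $k$. Then run the second on the simulated head.

For (b), do the same with $k=\lceil\log n_1\rceil$, treating the first transition table as an oracle. Our procedures use input letters only through this table and through endmarker tests. They therefore have $2^{O(k)}$ memory states, with an absolute implied constant. ∎

## 5. Proof of Theorem 1

As in [1], we may assume that Environment plays legally. We use three properties of formula games.

- **(G1)** A legal move resolves a surface occurrence of a choice operator. The player $\top$ resolves $\sqcup$ and $\sqcup x$, and $\bot$ resolves $\sqcap$ and $\sqcap x$. The move consists of an address from a finite set, followed by a bit or by $\#c$ for a constant $c$. Legal runs have bounded length. Free variables are specified by initial $\bot$-moves.
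- **(G2)** If a $\top$-move and a sequence of $\bot$-moves are each legal from a formula, they are legal in either order, with the same result. Indeed, the $\bot$-moves neither touch the occurrence resolved by $\top$ nor change its address.
- **(G3)** A legal run that brings a formula down to $G$ is won by $\top$ exactly when the elementarization $\|G\|$ is true [1, Lemma 8.4].

### 5.1 Replies as transductions

A *history* of $N_i$ is a legal position
$$\Phi=\Delta_0,\ \top\alpha_1,\ \Delta_1,\ \dots,\ \top\alpha_r,\ \Delta_r$$
of $E_i$, where the $\Delta_j$ are sequences of $\bot$-moves, with the following property. If the adversary plays $\Delta_0$ at time $0$, and each later $\Delta_j$ on the cycle of the $j$th move of $N_i$, just after that move, then the first $r$ moves of $N_i$ are $\alpha_1,\dots,\alpha_r$. Such instantaneous adversaries are also used in [1, §11].

Suppose the adversary makes no further moves. If $N_i$ moves again, its next move is the *reply* to $\Phi$. It is legal because $N_i$ is a solution. If there is no reply, $\Phi$ is won by $\top$.

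Appending the reply to a history gives a history. So does appending a legal $\bot$-move, since this changes only $\Delta_r$, which is invisible before $\alpha_r$ is made.

A Turing transducer $A_i$ computes replies. On input $\Phi$ it counts the $\top$-labels and then simulates $N_i$. While $N_i$ has made $j$ moves, $A_i$ treats the $(j+1)$st $\top$-label, or the right endmarker if there is no such label, as the first blank cell. It discards the first $r$ moves. Of the reply, it remembers the address and any choice bit in its finite control, and it emits the constant, if there is one. It halts exactly when the reply is made.

All these counts are bounded and are kept in finite control. Suppose the $\bot$-moves of $\Phi$ have magnitude at most $x$. Then $A_i$ uses space $O(s(x)+1)$, whether or not it halts. If it halts, it takes $O(|\Phi|+t(x)+1)$ steps, and its output has length at most $a(x)$ and also $O(t(x))$.

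### 5.2 The strategy

Replace by $0$ every constant of $\mathbb P$ that does not occur in the end sequent. This preserves all rules.

The machine $M$ walks up the proof tree. At a node $G_1,\dots,G_m\Longrightarrow H$ it has constants as values of the free variables. With these values substituted, it maintains two invariants.

1. For each $j$ there is a history $\Phi_j$ of some $N_{i(j)}$ that brings $E_{i(j)}$ down to $G_j$.
2. The real position is legal. Environment's unprocessed moves are legal from $H$, and they bring $H$ down to the formula reached in the real play.

Initially $M$ waits for the values of the free variables of $F$, and gives all other free variables the value $0$. The history $\Phi_j$ consists of the moves that specify the free variables of $E_j$. Then $M$ acts according to the rule at the current node.

- **Replicate.** Duplicate the corresponding history.
- **Choose in the antecedent.** Append the corresponding $\bot$-move to the history.
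- **Choose in the succedent.** Make the corresponding move in the real play.
- **Wait.** Search for an *event*: either the first unprocessed move of Environment, or a reply to some $\Phi_j$. Mark that move as processed, or append that reply to $\Phi_j$. The conditions of Wait supply a matching premise. If it has a fresh variable, give that variable the constant in the move.

In each case $M$ passes to the premise. In a Choose step, a chosen variable that is not free in the current sequent receives the value $0$. The invariants are preserved by (G1), (G2) and §5.1.

The implementation below finds an event whenever one exists. Thus $M$ eventually stays at a Wait node where no history has a reply and no unprocessed move ever appears. By (G3), every $\|G_j\|$ is true. The sequent is stable, so $\|H\|$ is true. Hence $M$ wins.

### 5.3 Descriptions and sizes

Values and histories are never written down. Let $W$ be the prefix of the real run tape that ends with Environment's last processed move. Let $y_1,\dots,y_r$, with $r\le b$, be the constants in the replies used so far.

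A word has *rank $j$* if it is given as a concatenation of boundedly many pieces, each of which is

- a fixed string,
- the constant in a specified move of Environment in $W$, or
- one of $y_1,\dots,y_j$.

Every value and history has rank $r$. Each $y_j$ is the output of a specified $A_i$ on a history $\Psi_j$ of rank $j-1$. These descriptions depend only on the route through the proof and on the addresses and choice bits of the events. They range over a finite set, and $M$ keeps them in its finite control.

Fix a cycle with background $\ell$. By monotonicity, the following bounds apply to all work done up to that cycle.

By induction, $|y_j|\le R_j$. So every value has length at most $R$, which proves the **amplitude bound**. By §5.1 we also have:

> **(A)** Each run of an $A_i$ on one of our histories uses space $O(S)$, and takes $O(T)$ steps if it halts. All values and histories, and the real run tape, have length $O(T)$.

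A halting run on $\Psi_j$ repeats no configuration, so $|y_j|\le(|\Psi_j|+2)2^{O(S)}$. Induction on rank gives:

> **(B)** All values and histories have length at most $(\min(\ell,|W|)+1)2^{O(S)}$. The real run tape has length at most $(\ell+1)2^{O(S)}$.

### 5.4 Implementation

Only two kinds of task require access to these words: copying a value to the buffer, and searching for an event. There is at most one task per node. Each task uses fresh work tapes, so nothing has to be erased when it ends.

By counting labels in its finite control, $M$ can treat $W$ as a fixed input with endmarkers. In the same way it can *poll* the run tape for an unprocessed move, in $O(T)$ steps and without work space.

Every task starts with the first of the following two methods.

**The method without counters.** This runs in stages $k=1,2,\dots$. In stage $k$, modify each $A_i$ so that it halts with *overflow* if it tries to use more than $k$ cells. It is then a scanner.

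For $j=1,\dots,r$ in order, use Lemma 4(a) to test for overflow on $\Psi_j$. If there is none, Theorem 2 turns a head on $\Psi_j$ into a head on $y_j$.

To simulate a head on a concatenation, keep a head on the current piece only. On crossing a boundary, discard that head and start a new one on the adjacent piece, walking to its right end if necessary. Thus only one physical head is needed. The simulations are nested to depth at most $b$, so they use $O(k)$ space.

A copying task now scans the value and copies it. A search task applies Lemma 4(a) to each $\Phi_j$. The outcome is a reply, an overflow, or an infinite run, which means that there is no reply. Any overflow starts stage $k+1$. If all the runs are infinite, $M$ polls until there is an unprocessed move.

By (A), only stages with $k=O(S)$ are reached. Apart from the final polling, a stage is a halting computation on $W$ in space $O(k)$. It therefore takes at most $(|W|+2)2^{Ck}$ steps, for a constant $C\ge1$ computable from the construction.

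Before each stage, $M$ tests in space $O(k)$ whether
$$2^{Ck}\le |W|+2.\tag{3}$$
If this fails, it switches to the second method for the current task. The stages actually run, together with these tests, take $O((|W|+2)^2)=O(T^2)$ steps.

**The method with counters.** Failure of (3) gives $\log(|W|+2)=O(S)$. By (B), a position in any value or history now fits in $O(S)$ bits, so ordinary recomputation is affordable.

To fetch a symbol of a word, generate the word from left to right and count. To generate $y_j$, run its transducer, keeping the head position in binary and fetching a symbol of $\Psi_j$ at each step. Use separate tapes for each depth of recursion.

The space used is $O(S)$. Generating a word of rank $0$ takes $O(T)$ steps. By (A), each further rank multiplies this by $O(T)$. A fetch, or a copying task, therefore takes $O(T^{b+1})$ steps.

A search task proceeds in rounds. In each round $M$ polls once and advances the run of each $A_{i(j)}$ on $\Phi_j$ by one step. These runs have their own tapes, so a round takes $O(T^{b+1})$ steps however much space they have used. If some reply exists, an event is found within $O(T)$ rounds.

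Both methods find an event whenever one exists, and both use space $O(S)$. This proves correctness and the **space bound**. The construction refers to neither ${}^*$ nor $a,s,t$.

### 5.5 Time

Suppose $M$ moves on cycle $c$. Let $d<c$ be the last cycle on which Environment moved, or $0$ if there is none. Between $d$ and $c$, the machine works on boundedly many tasks and completes each of them.

In each task, the stages cost $O(T^2)$. Copying with counters costs $O(T^{b+1})$. A search with counters that ends in a reply costs $O(T^{b+2})$.

If a search ends in a move of Environment, that move was on the tape by time $d$. Such a search needs at most two rounds or polls after time $d$. The same applies to the initial wait. Therefore $c-d=O(T^{b+2})$.

For the other bound, cut the interval from $d$ to $c$ at the boundedly many moves of $M$. In each part the run tape is fixed, and the part ends with a move. The machine cannot read its buffer, so within a part no configuration repeats, even with the buffer ignored. By (B) and the space bound, there are at most $(\ell+1)2^{O(S)}$ such configurations. This proves the **time bound**, and Theorem 1. ∎

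## 6. The exponential factor is necessary

Consider the sequent
$$\sqcap x\,{\sqcup} y\,(y=f(x)),\quad \sqcap x\,(p(x)\sqcup\neg p(x))\ \Longrightarrow\ \sqcap x\,\bigl(p(f(x))\sqcup\neg p(f(x))\bigr).\tag{4}$$
It is provable in CL12. Reading the proof upwards, wait for an input $u$, submit it to the first premise, and wait for $v$. Then submit $v$ to the second premise, wait for its choice, and copy that choice. The two leaves are stable by the laws of equality. Every other Wait node has a succedent with elementarization $\top$ or an antecedent formula with elementarization $\bot$.

Let $g$ be nondecreasing, with $\log q\le g(q)\le q$ for large $q$ and $g(2q)=O(g(q))$. Assume that $g(q)$ is computable in unary from binary $q$ in space $O(g(q))$ and time $q^{O(1)}$. Put $s(\ell)=g(\lceil\log\ell\rceil)$. Up to constant factors, this includes $(\log\log\ell)^j$ and $(\log\ell)^{1/j}$ for all integers $j\ge1$.

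**Theorem 8.** For each such $s$ there is an interpretation with the following properties. Both premises of (4) have solutions with linear amplitude, space $O(s)$ and quasilinear time. Every $O(s)$-space solution of the conclusion needs time $\ell\,2^{\Omega(s(\ell))}$ for infinitely many $\ell$.

The proof combines the least-nondivisor device (cf. [12]) with crossing sequences [11]. At logarithmic space, a polynomial slowdown for composition was proved by Pyne and Tell [13].

*Proof.* Use the ideal universe of binary numerals. Short numerals can be handled by a table, so assume that $\ell$ is large.

Let $q(\ell)$ be the least positive integer not dividing $\ell$. Chebyshev's estimate $\log\operatorname{lcm}(1,\dots,j)=\Theta(j)$ gives $q(\ell)=O(\log\ell)$. Put
$$k=\min\{3g(q(\ell)),\ \lfloor\tfrac13\log\ell\rfloor\},\qquad m=2^k.$$
Given a numeral of length $\ell$, we find $q(\ell)$ by counting its length modulo $2,3,\dots$. We then find $k$ with a counter of $O(g(q(\ell)))$ bits. This takes space $O(s(\ell))$ and quasilinear time.

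For $|x|=\ell$, let $f(x)$ consist of the first $m$ bits of $x$, then its last $m$ bits, then $\ell-2m$ zeros. Let $p(x)$ say that the first two $m$-bit blocks of $x$ agree. Both are computable with $O(k)$-bit counters in quasilinear time, since $m^2\le\ell^{2/3}$. As $|f(x)|=|x|$, the statement $p(f(x))$ says that the first and last $m$ bits of $x$ agree.

Take $\ell=\operatorname{lcm}(1,\dots,j)$. Then $q(\ell)=\Omega(\log\ell)$, so $k=\Omega(s(\ell))$ and $m=\Omega(\log^3\ell)$.

Suppose an $O(s)$-space solution of the conclusion answers inputs of this length within $\tau$ steps. Give it the input $u0^{\ell-2m}u$ at time $0$, where $u\in1\{0,1\}^{m-1}$. Some boundary in the middle block is crossed $O(\tau/\ell)$ times before the answer. Record that boundary and, at each crossing, the state, work tapes, work-head positions and buffer. The buffer holds at most one bit, because the eventual move is legal. Since $s(\ell)=O(\log\ell)$, the record has $O((1+\tau/\ell)\log\ell)$ bits.

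Distinct words $u,u'$ have distinct records. Otherwise, splicing the two computations would produce the answer "yes" on $u0^{\ell-2m}u'$. Hence
$$m-1=O\bigl((1+\tau/\ell)\log\ell\bigr),$$
and so
$$\tau=\Omega(\ell m/\log\ell)=\Omega(\ell m^{2/3})=\ell\,2^{\Omega(s(\ell))}.\qquad∎$$

Thus Logical Consequence preserves quasilinear amplitude and time together with space $O(\log\log\ell)$. It does not preserve them together with any of the above space bounds that is $\omega(\log\log\ell)$.
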